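\documentclass[leqno,10pt]{amsart}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks
\numberwithin{equation}{section}

\let\eps=\varepsilon
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\bD{{\mathbb D}}
\def\bP{{\mathbb P}}
\def\bS{{\mathbb S}}
\def\cA{{\mathcal A}}
\def\cD{{\mathcal D}}
\def\cL{{\mathcal L}}
\def\cR{{\mathcal R}}
\def\cT{{\mathcal T}}
\def\cV{{\mathcal V}}
\def\fp{{\mathfrak p}}
\def\div{\operatorname{div}}
\def\Re{\operatorname{Re}}
\def\na{\nabla}
\def\lam{\lambda}
\def\pa{\partial}
\def\f{\frac}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]

\begin{document}
\title[Large solutions of the Navier-Stokes-Coriolis system]
{Sharp decay and asymptotic profiles of large weak solutions for the compressible Navier-Stokes-Coriolis equations}
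\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the long-time behavior of the rotating isentropic Navier-Stokes system in $\R^3$ and in an infinite layer, for $\gamma>\f32$ and any fixed Mach and Rossby numbers. We work with finite energy weak solutions of arbitrary size, allow vacuum, and assume no bound on the density. There are two results:
(1). The energy tends to zero, and it inherits the algebraic rate of the linearized flow in an explicit range of exponents.
(2). For integrable data with nonzero excess mass, the energy is asymptotic to an explicit multiple of $t^{-\f54}$ in $\R^3$ and of $t^{-\f12}$ in the layer, which is slower than for the heat equation. The density approaches a self-similar profile. In $\R^3$ this profile is a column of width $t^{\f14}$ and height $t^{\f34}$, and in the layer it is the biharmonic heat kernel.
\end{abstract}
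\maketitle

\section{introduction}
In a frame rotating about the vertical axis, a viscous barotropic gas is described by the compressible Navier-Stokes-Coriolis system:
\begin{equation}\label{nsc}
\left\{\begin{array}{l}
\pa_t\rho+\div(\rho u)=0,\\[0.5ex]
\pa_t(\rho u)+\div(\rho u\otimes u)+e_3\times\rho u+\na p(\rho)=\div\bS(u),\\[0.5ex]
\lim\limits_{|x|\to\infty}(\rho,u)=(1,0).
\end{array}\right.
\end{equation}
The unknowns are the density $\rho$ and the velocity $u$, and $e_3=(0,0,1)$. As usual in geophysical models, the centrifugal force is neglected. The pressure and the viscous stress are
$$p(\rho)=\f{\rho^\gamma}\gamma,\qquad \bS(u)=\mu\big(\na u+(\na u)^{T}\big)+\lam\div u\,{\rm Id},$$
with $\gamma>\f32$, $\mu>0$ and $2\mu+3\lam\ge0$. The fluid fills either the whole space $\bD=\R^3$ or the layer $\bD=\R^2\times(\R/\ell\Z)$. By reflection, the second case covers a slab with complete slip walls. A change of units reduces any reference density, Mach number and nonzero rotation speed to those in \eqref{nsc}, and only alters $\mu$, $\lam$ and $\ell$.

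\smallskip
We address two questions about \eqref{nsc}:
(i). Does the energy of a flow of arbitrary size tend to zero?
(ii). If so, at what exact rate, and what is the final shape of the flow?

The first is the analogue of Leray's question for incompressible fluids, for which the rates were found by Schonbek \cite{Sch} and Wiegner \cite{Wie}. The second concerns the final, viscous stage of geostrophic adjustment.

For compressible fluids without rotation, small smooth solutions in $\R^3$ with integrable data decay in $L^2$ like $t^{-\f34}$, see \cite{MN,HZ}. The same rate holds for discontinuous solutions of small energy \cite{HW}. He, Huang and Wang \cite{HHW1,HHW2} proved it for large smooth solutions under a priori assumptions which include a uniform H\"older bound on the density. For the weak solutions of Lions and Feireisl \cite{Lions,FNP}, convergence to equilibrium without a rate goes back to \cite{FP}, and exponential rates in bounded domains are obtained in \cite{PSW,SX}.

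With rotation, the incompressible problem is well studied; see \cite{GR} for the layer and \cite{FLX} for the whole space. Much less is known for \eqref{nsc}. Its weak solutions have mainly been considered in singular limits on finite time intervals, as in \cite{FGN}. Small global solutions of a related shallow water model were constructed in \cite{HHL}. The closest works are those of Fujii and Watanabe \cite{FW1,FW2}, who constructed long-time and then global strong solutions in $\R^3$ for fast rotation and low Mach number. They point out in \cite{FW1} that the anisotropy makes it hard to expand the eigenvalues of the linearized system. In \cite{FW2} they show that the low frequencies obey bounds like those of $e^{-t\Delta^2}$, which for integrable data correspond to the $L^2$ rate $t^{-\f38}$. To our knowledge, the sharp rate and the profile were unknown even for small smooth data.

\smallskip
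We answer both questions for large weak solutions. In $\R^3$ the true $L^2$ rate turns out to be $t^{-\f58}$. The proof rests on three points.

\smallskip
(1). Viscosity does not act on the density, and a geostrophic flow can balance the pressure gradient. The coupling in \eqref{nsc} therefore restores only a fourth-order dissipation of the density at low frequencies. We recover this dissipation for large weak solutions by means of one test function, built from a truncation of the pressure. The idea of testing with an inverse divergence of a renormalized density is due to \cite{Lions,FP}. As in \cite{HHW1,HHW2}, the dissipation inequality is then combined with a low frequency estimate in the conservative variables.

\smallskip
(2). A compensating functional in the manner of Shizuta and Kawashima \cite{SK}, written with the potential vorticity, gives the anisotropic damping rate of the linearized system without computing its eigenvalues. We also show that a force in the momentum equation is only weakly coupled to the slow mode. This gain allows us to start from a mere bound on the energy.

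\smallskip
(3). In the layer this gain is not enough, because of the quadratic part of the pressure. We remove that term by subtracting from the momentum the geostrophic flow which balances it. The renormalized continuity equation makes this correction legitimate for weak solutions.

\bigskip
We now fix the notations. We write $\|\cdot\|_q$ for the norm of $L^q(\bD)$, $f\lesssim g$ for $f\le Cg$, and $f\sim g$ for $f\lesssim g\lesssim f$. Set
$$a=\rho-1,\qquad m=\rho u,\qquad U=(a,m),\qquad \rho_1=\min\{\rho,2\},\qquad \rho_2=\rho-\rho_1,$$
and let $U_0=(\rho_0-1,m_0)$ be the initial value of $U$. With $H(\rho)=\f{\rho^\gamma-1-\gamma(\rho-1)}{\gamma(\gamma-1)}$, the energy and its dissipation are
$$E(t)=\int\Big(\f{|m|^2}{2\rho}+H(\rho)\Big)dx,\qquad D(t)=\int\big(\mu|\na u|^2+(\mu+\lam)(\div u)^2\big)dx.$$

\begin{defn}\label{def}
A finite energy weak solution is a distributional solution of \eqref{nsc} with $0\le\rho\in C([0,\infty);L^1_{loc})$, $u\in L^2_{loc}([0,\infty);H^1)$ and $m\in C_w([0,\infty);L^1_{loc})$, which satisfies
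\begin{equation}\label{ren}
\pa_tb(\rho)+\div(b(\rho)u)+\big(\rho b'(\rho)-b(\rho)\big)\div u=0
\end{equation}
for every $b\in C^1([0,\infty))$ that is constant near infinity, and the energy inequalities
\begin{align}
&E(t)+\int_0^tD\,d\tau\le E(0)<\infty&&\text{for all }t\ge0,\label{E0}\\
&E(t)+\int_{s+1}^tD\,d\tau\le E(s)&&\text{for a.e. }s>0\text{ and all }t\ge s+1.\label{E1}
\end{align}
\end{defn}

Condition \eqref{E1} is weaker than the usual strong, or differential, energy inequality. In the Appendix we deduce from the standard existence theorem that such solutions exist for all data of finite energy.

Let $\hat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$, $r=|\xi|$, $\xi_h=(\xi_1,\xi_2,0)$ and $\xi^\perp=e_3\times\xi$. Let $\bP_\delta$ be the Fourier multiplier $1_{\{r\le\delta\}}$, and put $\bP=\bP_\kappa$, where $\kappa=\f12$ in $\R^3$ and $\kappa=\min\{\f12,\f\pi\ell\}$ in the layer. Then $\bP$ maps $L^q$ into $L^2\cap L^\infty$ for $1\le q\le2$, and in the layer $\bP f$ does not depend on $x_3$. The linearization of \eqref{nsc} is $\pa_tU+\cA U=0$, where $\cA$ has the symbol
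$$\cA(\xi)(a,m)=\big(i\xi\cdot m,\ i\xi a+e_3\times m+\mu r^2m+(\mu+\lam)\xi(\xi\cdot m)\big).$$
Finite energy implies $U_0\in L^1+L^2$, so we may define
$$U^L(t)=(a^L,m^L)(t)=e^{-t\cA}\bP U_0.$$
Finally, we put $\alpha_*=\f54$ in the whole space and $\alpha_*=\f12$ in the layer.

\smallskip
The first theorem answers question (i).

\begin{thm}\label{thm1}
Let $\gamma>\f32$ and let $(\rho,u)$ be a finite energy weak solution of \eqref{nsc}. Then:
\begin{enumerate}
\item{(Decay of the energy)} $E(t)\to0$ as $t\to\infty$.
\item{(Algebraic rates)} Let $0<\alpha\le\f94$ in the whole space and $0<\alpha<1$ in the layer. If $\|U^L(t)\|_2^2=O(t^{-\alpha})$, then $E(t)=O(t^{-\alpha})$. In particular, if $U_0\in L^q$ with $1\le q<2$, then
$$E(t)\le C(1+t)^{-\alpha_*(\f2q-1)}.$$
\end{enumerate}
\end{thm}

For question (ii), we measure the distance from the solution to a field $V=(V_0,V')\in L^2\cap L^\infty$, with values in $\R\times\R^3$, by
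$$\cR(t;V)=\int\Big(\rho|u-V'|^2+|\rho_1-1-V_0|^2+\rho^\gamma1_{\{\rho>2\}}\Big)dx.$$
Here $\rho|u-V'|^2$ means $|m-\rho V'|^2/\rho$, so $\cR$ is defined at every time, and $\cR(t;0)\sim E(t)$. The profile $G$ is given by
\begin{align*}
\hat G(t,\xi)&=\exp\Big(-\mu t|\xi_h|^4-\f{t\,\xi_3^2}{\mu|\xi_h|^2}\Big)&&\text{in the whole space},\\
\hat G(t,\xi)&=\exp\big(-\mu t|\xi_h|^4\big)1_{\{\xi_3=0\}}&&\text{in the layer}.
\end{align*}

\begin{thm}\label{thm2}
In the setting of Theorem \ref{thm1}, assume that $U_0\in L^1$. Put $M=\int(\rho_0-1)\,dx$ and $K=\int m_0\,dx$. Then:
\begin{enumerate}
\item{(Comparison with the linearized flow)} $\cR(t;U^L(t))\le C\Lambda(t)$, where $\Lambda(t)=(1+t)^{-\f94}$ in the whole space and $\Lambda(t)=(1+t)^{-1}\ln^2(2+t)$ in the layer.
\item{(Profile and exact rate)} $t^{\alpha_*}\cR\big(t;(MG(t),0)\big)\to0$ as $t\to\infty$, and
\begin{align*}
\lim_{t\to\infty}t^{\f54}E(t)&=\f{\Gamma(\f34)\,M^2}{64\,\pi^{\f32}(2\mu)^{\f14}}&&\text{in the whole space},\\
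\lim_{t\to\infty}t^{\f12}E(t)&=\f{M^2}{16\,\ell\sqrt{2\pi\mu}}&&\text{in the layer}.
\end{align*}
\item{(Kinetic energy)} In the whole space,
\begin{equation}\label{kin}
\lim_{t\to\infty}t^{\f32}\int\rho|u|^2dx=\f1{8\pi^{\f32}}\Big(\f{K_1^2+K_2^2}{(3\mu+\lam)\sqrt{2\mu}}+\f{M^2+K_3^2}{2\mu\sqrt{2\mu+\lam}}\Big).
\end{equation}
\end{enumerate}
\end{thm}

\begin{rmk}
For the heat equation the energy rates would be $t^{-\f32}$ and $t^{-1}$. Thus the Coriolis force, although it does no work, slows down the decay of every solution with $M\ne0$. It also destroys the equipartition of energy: in $\R^3$ the density decays like $t^{-\f58}$, while $\sqrt\rho u$ decays like $t^{-\f34}$.
\end{rmk}

\begin{rmk}
In $\R^3$ the profile solves $\mu\Delta_h\pa_tG+(\mu^2\Delta_h^3+\pa_3^2)G=0$, where $\Delta_h=\pa_1^2+\pa_2^2$. The operator in parentheses is the one that governs the steady vertical shear layers of Stewartson \cite{St}. In the layer, $G$ is the large scale limit of the kernel of the linearized quasi-geostrophic equation of \cite{FGN}. No small parameter is needed here.
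\end{rmk}

\begin{rmk}
Up to the end of Section \ref{sec:low}, the constants depend on the solution only through $E(0)$. Later constants, including those in the theorems, may depend on the solution itself.
\end{rmk}

\section{Global dynamics of the Navier-Stokes-Coriolis equations}
This section contains the proof of Theorem \ref{thm1}, which has two parts. We first prove a dissipation inequality that reduces the problem to the low frequencies. We then estimate the low frequencies through the linearized system.

\subsection{The dissipation inequality} We shall often use $E\lesssim1$ and
$$E\sim\|\sqrt\rho u\|_2^2+\|\rho_1-1\|_2^2+\int_{\{\rho>2\}}\rho^\gamma dx.$$

\subsubsection{Decomposition of the solution}
Let $\fp(\rho)=p(\rho)-p(1)$. Fix a nondecreasing $b\in C^1([0,\infty))$ such that $b=\fp$ on $[0,2]$, $b\le\fp$ everywhere, and $b$ is constant on $[3,\infty)$. We abbreviate $b(\rho)$ to $b$, so that $\|b\|_2\lesssim E^{\f12}$ and $\|b\|_\infty\lesssim1$. For $\beta\ge1$ put
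$$J=(1-\beta\Delta)^{-1},\qquad Q=1-J=-\beta\Delta J.$$
The operator $J$ maps $L^q$ into $W^{2,q}$ for $1<q<\infty$. Its symbol tends to zero in $L^2$ as $\beta\to\infty$, hence so does its norm from $L^2$ to $L^\infty$. We may therefore fix $\beta$ so large that, at all times,
\begin{equation}\label{beta}
|Jb|+|J^2b|\le\tfrac14b(2),\qquad \fp(\tfrac12)\le Jb\le\fp(\tfrac32).
\end{equation}
Define the regularized density $\bar\rho=\fp^{-1}(Jb)\in[\f12,\f32]$, and set
$$Y=\|Qb\|_2^2+\int_{\{\rho>2\}}\rho^\gamma dx,\qquad \cD=D+Y,$$
$$Z=D^{\f12}+(DY)^{\f14},\qquad \Theta=(ED)^{\f12}+D.$$
The quantity $\cD$ will be the full dissipation. Directly from the definitions,
\begin{equation}\label{elem}
Y\lesssim E,\qquad Z^2\lesssim\cD,\qquad Y^{\f12}\Theta\lesssim E^{\f12}Z^2,\qquad \|\rho_2\|_q\le Y^{\f1q}\quad(1\le q\le\gamma).
\end{equation}

\begin{lem}\label{lem:dec}
The regularized density satisfies
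\begin{equation}\label{rhobar}
\begin{gathered}
\|\bar\rho-1\|_2+\|\bar\rho-1\|_\infty\lesssim E^{\f12},\qquad \|\na\bar\rho\|_4^2\lesssim(EY)^{\f12},\\
\|\na^2\bar\rho\|_2+\|\rho_1-\bar\rho\|_2\lesssim Y^{\f12}.
\end{gathered}
\end{equation}
For a.e. $t$ we have $\|u\|_2^2\lesssim E+D$, and $u=v+w$ with
\begin{equation}\label{vw}
\begin{gathered}
\|v\|_2+\|v\|_\infty\lesssim E^{\f12},\qquad \|v\|_4^2+\|v\|_\infty^2\lesssim(ED)^{\f12},\\
\|\na v\|_2+\|w\|_{H^1}+\|\sqrt\rho w\|_2\lesssim D^{\f12}.
\end{gathered}
\end{equation}
In particular $\|v\|_q^2+\|w\|_q^2\lesssim\Theta$ for $q=4,6$.
\end{lem}

\begin{proof}
Let $\theta=Jb$. We have $\|\theta\|_2+\|\theta\|_\infty\lesssim E^{\f12}$ and $\|\na^2\theta\|_2=\beta^{-1}\|Qb\|_2$. An integration by parts gives $\|\na\theta\|_4^2\lesssim\|\theta\|_\infty\|\na^2\theta\|_2$. The chain rule transfers these bounds to $\bar\rho$. Since $b$ is nondecreasing and $b'\ge c>0$ on $[\f14,2]$, we also have $|\rho_1-\bar\rho|\lesssim|b(\rho)-b(\bar\rho)|=|Qb|$. This proves \eqref{rhobar}.

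The inequalities of Ladyzhenskaya and Bernstein, used in dimension two for the layer, give
$$\|\bP u\|_4^2+\|\bP u\|_\infty^2\lesssim\|u\|_2D^{\f12},\qquad \|(1-\bP)u\|_{H^1}\lesssim D^{\f12}.$$
The set $\{\rho<\f12\}$ has measure $\lesssim1$, so
$$\|u\|_2^2\lesssim E+\|u\|_4^2\lesssim E+\|u\|_2D^{\f12}+D.$$
Hence $\|u\|_2^2\lesssim E+D$. We take $v=\bP u$ if $D\le E$, and $v=0$ if $D>E$. In both cases \eqref{vw} follows, once we note that $\|\sqrt\rho w\|_2^2\le2\|w\|_2^2+\|\rho_2\|_{3/2}\|w\|_6^2$.
\end{proof}

\begin{lem}\label{lem:prod}
Let $\Psi$ be a bounded Lipschitz function on $[0,\infty)$. For a.e. $t$,
\begin{gather}
\|\na(\Psi(\bar\rho)v)\|_2+\|\Psi(\rho)u-\Psi(\bar\rho)v\|_2\lesssim Z,\label{prod1}\\
\|\na\bP(\Psi(\rho)u)\|_2\lesssim E^{\f12}Z\qquad\text{if }\Psi(1)=0,\label{prod2}\\
\|\rho_2u\|_{6/5}\lesssim(Y\Theta)^{\f12}\lesssim E^{\f12}Z,\qquad \|\na Jm\|_2\lesssim\min\{Z,E^{\f12}\}.\label{prod3}
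\end{gather}
\end{lem}

\begin{proof}
Write $\Psi(\rho)u=\Psi(\bar\rho)v+(\Psi(\rho)-\Psi(\bar\rho))v+\Psi(\rho)w$. Since $|\Psi(\rho)-\Psi(\bar\rho)|\lesssim|\rho_1-\bar\rho|$, Lemma \ref{lem:dec} gives
\begin{align*}
\|\na(\Psi(\bar\rho)v)\|_2&\lesssim\|\Psi(\bar\rho)\|_\infty D^{\f12}+E^{\f12}(DY)^{\f14},\\
\|(\Psi(\rho)-\Psi(\bar\rho))v\|_2&\lesssim Y^{\f12}(ED)^{\f14}\lesssim E^{\f12}(DY)^{\f14}.
\end{align*}
Together with $\|\Psi(\rho)w\|_2\lesssim D^{\f12}$, this proves \eqref{prod1}. If $\Psi(1)=0$, then $\|\Psi(\bar\rho)\|_\infty\lesssim E^{\f12}$ and $\|\Psi(\rho)w\|_1\lesssim(ED)^{\f12}$, and \eqref{prod2} follows.

The first part of \eqref{prod3} comes from $\|\rho_2u\|_{6/5}\le\|\rho_2\|_{3/2}\|u\|_6$ and \eqref{elem}. For the second part we use
\begin{equation}\label{msplit}
m=\bar\rho v+(\rho_1u-\bar\rho v)+\rho_2u.
\end{equation}
The operator $\na J$ maps $L^2+L^{6/5}$ into $L^2$. Hence \eqref{prod1} with $\Psi(\rho)=\rho_1$ gives $\|\na Jm\|_2\lesssim Z$. The bound by $E^{\f12}$ follows from $\|\rho_1u\|_2\lesssim E^{\f12}$ and $\|\rho_2u\|_{6/5}\le\|\rho_2\|_{3/2}^{1/2}\|\sqrt\rho u\|_2$.
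\end{proof}

\subsubsection{Dissipation of the density} The next proposition is the main nonlinear estimate.

\begin{prop}\label{prop:diss}
Let $\varphi=\beta\na JQb$ and $I(t)=\int m\cdot\varphi\,dx$. Then $|I|\lesssim\min\{E,\cD\}$ almost everywhere, and for a.e. $s<t$,
\begin{equation}\label{diss}
\int_s^t\cD\,d\tau\lesssim|I(s)|+|I(t)|+\int_s^tD\,d\tau.
\end{equation}
\end{prop}

\begin{proof}
Since $I=-\beta\int(J\div m)\,Qb\,dx$, the bound on $I$ follows from \eqref{prod3}. We prove \eqref{diss} in three steps.

\smallskip
{\it Step 1: The identity.} We have $\div\varphi=-Q^2b$. Moreover $\varphi$ is bounded in $W^{1,q}$ for $2\le q<\infty$, and $\varphi$ and $\div\varphi$ are bounded in $L^2\cap L^\infty$, uniformly in time. By \eqref{ren}, $\pa_t\varphi\in L^2_{loc}([0,\infty);L^2\cap L^6)$. Let $\gamma_0=\min\{\gamma,2\}$ and $\f1{q_0}=\f1{\gamma_0}+\f13$. Then $1<q_0\le\f65$, because $\gamma>\f32$, and
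$$m\in L^\infty_t(L^2+L^{6/5}),\qquad \rho u\otimes u\in L^1_{t,loc}(L^2+L^{q_0}),\qquad \fp(\rho)\in L^\infty_t(L^2+L^1).$$
After truncation in space and mollification, $\varphi$ is therefore an admissible test function in the momentum equation. We obtain, in the sense of distributions in time,
\begin{equation}\label{ident}
\f{dI}{dt}+\int\fp(\rho)\,Q^2b\,dx=I_1+I_2+I_3,
\end{equation}
where
\begin{gather*}
I_1=-\int\big(\bS(u):\na\varphi+(e_3\times m)\cdot\varphi\big)dx,\\
I_2=\int\rho u\otimes u:\na\varphi\,dx,\qquad I_3=\int m\cdot\pa_t\varphi\,dx.
\end{gather*}

{\it Step 2: The pressure term.} The function $\fp-b$ is nonnegative and vanishes on $\{\rho\le2\}$. On $\{\rho>2\}$, \eqref{beta} shows that both $Qb$ and $Q^2b=b-2Jb+J^2b$ are at least $\f12b(2)$. In particular $\rho^\gamma\lesssim(\fp-b)+|Qb|^2$ there. Hence
\begin{equation}\label{coer}
\int\fp\,Q^2b\,dx=\|Qb\|_2^2+\int(\fp-b)\,Q^2b\,dx\ge cY.
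\end{equation}

{\it Step 3: The right-hand side.}

\noindent\underline{Estimate of $I_1$.} We have $\|\na\varphi\|_2\lesssim Y^{\f12}$. In the Coriolis term we move $\na J$ onto $m$. By \eqref{prod3},
$$|I_1|\lesssim\big(D^{\f12}+\|\na Jm\|_2\big)Y^{\f12}\lesssim ZY^{\f12}.$$

\noindent\underline{Estimate of $I_2$.} By H\"older's inequality, \eqref{elem} and $\gamma_0\le2$,
$$|I_2|\lesssim\|u\|_4^2\|\na\varphi\|_2+\|\rho_2\|_{\gamma_0}\|u\|_6^2\|\na\varphi\|_{q_0'}\lesssim Y^{\f12}\Theta\lesssim Z^2.$$

\noindent\underline{Estimate of $I_3$.} We write \eqref{ren} as $\pa_tb=-g-\div f$, where
$$g=(\rho b'-b)\div u+\div(b(\bar\rho)v),\qquad f=b(\rho)u-b(\bar\rho)v.$$
Lemmas \ref{lem:dec} and \ref{lem:prod} give $\|g\|_2+\|f\|_2\lesssim Z$ and $\|f\|_6\lesssim\Theta^{\f12}$. With $\cT=\beta\na JQ\div$, we have
$$I_3=\beta\int(QJ\div m)\,g\,dx-\int m\cdot\cT f\,dx.$$
The operator $\cT$ is symmetric, is bounded on $L^2$ and on $L^6$, and satisfies $\|\cT z\|_2\lesssim\|\na z\|_2$. Inserting \eqref{msplit} in the last integral, we find
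\begin{align*}
|I_3|&\lesssim Z^2+\big(\|\na(\bar\rho v)\|_2+\|\rho_1u-\bar\rho v\|_2\big)\|f\|_2+\|\rho_2u\|_{6/5}\|f\|_6\\
&\lesssim Z^2+Y^{\f12}\Theta\lesssim Z^2.
\end{align*}

By Young's inequality, $ZY^{\f12}+Z^2\le\eta Y+C_\eta D$ for every $\eta>0$. Thus \eqref{ident} and \eqref{coer} yield $\f{dI}{dt}+\f c2Y\le CD$, which implies \eqref{diss}.
\end{proof}

We introduce the nonincreasing function
$$X(t)=\sup_{\tau\ge t}E(\tau)+\int_t^\infty\cD\,d\tau.$$
Proposition \ref{prop:diss}, \eqref{E0} and \eqref{E1} give
\begin{equation}\label{XE}
X(0)\lesssim1,\qquad X(s+1)\lesssim E(s)\quad\text{for a.e. }s>0.
\end{equation}

\subsubsection{Reduction to the low frequencies}

\begin{lem}\label{lem:high}
For $0<\delta\le\kappa$ and a.e. $t$, with $C$ independent of $\delta$,
\begin{equation}\label{high}
E\le C\|\bP_\delta U\|_2^2+C_\delta\cD,\qquad \cR(t;\bP U(t))\lesssim\cD+E^2.
\end{equation}
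\end{lem}

\begin{proof}
We have
\begin{align*}
\rho_1-1-\bP_\delta a&=(1-\bP_\delta)(\bar\rho-1)+(1-\bP_\delta)(\rho_1-\bar\rho)-\bP_\delta\rho_2,\\
\bar\rho v-\bP_\delta m&=(1-\bP_\delta)(\bar\rho v)-\bP_\delta(\rho_1u-\bar\rho v)-\bP_\delta(\rho_2u).
\end{align*}
By \eqref{elem}, \eqref{rhobar}, \eqref{prod1} and \eqref{prod3}, both right-hand sides are bounded in $L^2$ by $C_\delta\cD^{\f12}$. Next, for $V'=0$ and for $V'=\bP m$,
$$\int\rho|u-V'|^2dx\lesssim\|\sqrt\rho w\|_2^2+\|\rho_2\|_1\|v-V'\|_\infty^2+\|v-V'\|_2^2\lesssim\cD+\|v-V'\|_2^2.$$
It remains to use $\|v\|_2\le2\|\bar\rho v\|_2$ in the first case and $\|v-\bar\rho v\|_2\lesssim E$ in the second.
\end{proof}

\begin{prop}\label{prop:red}
If
\begin{equation}\label{tight}
\lim_{\delta\to0}\ \sup_{t\ge0}\|\bP_\delta U(t)\|_2=0,
\end{equation}
then $X(t)\to0$. Moreover, for every $\alpha>0$ there is $C_\alpha$ such that, for all $T>0$,
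\begin{equation}\label{red}
\sup_{t\le T}(1+t)^\alpha X(t)\le C_\alpha\Big(1+\sup_{t\le T}(1+t)^\alpha\|\bP U(t)\|_2^2\Big).
\end{equation}
\end{prop}

\begin{proof}
Let $0<L\le t-1$. We insert \eqref{high} in \eqref{XE} and average over $s\in[t-L-1,t-1]$. This gives
$$X(t)\le C\sup_{t-L-1\le s\le t}\|\bP_\delta U(s)\|_2^2+\f{C_\delta}LX(t-L-1).$$
For the first assertion, take $L=t-1$, let $t\to\infty$, and then let $\delta\to0$. For the second, take $\delta=\kappa$ and $L=2^{\alpha+1}C_\kappa$. When $t\ge2L+1$ we have $1+t\le2(t-L)$, so after multiplication by $(1+t)^\alpha$ the last term is at most half the left-hand side of \eqref{red}. For smaller $t$ we use $X\lesssim1$.
\end{proof}

\subsection{Estimates for the low frequency part}\label{sec:low}

\subsubsection{The linearized system}
Write $\cA=\cA_0+\cV$, where $\cV$ contains the viscous terms. The matrix $\cA_0(\xi)$ is skew-Hermitian and $\cV(\xi)$ is Hermitian and nonnegative, so $e^{-t\cA(\xi)}$ is a contraction on $\C^4$. Let $\Pi(a,m)=(0,m)$, and define
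$$\sigma(\xi)=r^4+\f{r^2\xi_3^2}{\xi_3^2+r^4}.$$
Note that $\sigma\le2r^2$ for $r\le1$.

\begin{lem}\label{lem:lin}
There is $c>0$ such that, for $0<r\le1$ and $t\ge0$,
\begin{gather}
|e^{-t\cA(\xi)}|\lesssim e^{-c\sigma t},\label{lin1}\\
r|\Pi e^{-t\cA(\xi)}|+r|e^{-t\cA(\xi)}\Pi|\lesssim k(t,\xi):=re^{-cr^2t}+\sqrt\sigma\,e^{-c\sigma t}.\label{lin2}
\end{gather}
\end{lem}

\begin{proof}
In this proof $U=(a,m)\in\C^4$ solves $U'+\cA(\xi)U=0$ with $|U(0)|=1$, and $\langle\cdot,\cdot\rangle$ is the Hermitian product.

\smallskip
{\it Step 1: Proof of \eqref{lin1}.} We have $\f d{dt}|U|^2\le-2\mu r^2|m|^2$. The linearized potential vorticity $z=a-i\xi^\perp\cdot m$ and the vertical momentum satisfy
$$z'=-i\xi_3m_3+i\mu r^2\xi^\perp\cdot m,\qquad m_3'=-i\xi_3z+O(r^2|m|).$$
Put $\cL_1=\Re\langle m,i\xi a\rangle$ and $\cL_2=\Re(m_3\overline{i\xi_3z})$. Then
\begin{align*}
\cL_1'&\le-r^2|a|^2+Cr|a||m|+r^2|m|^2\le-\tfrac12r^2|a|^2+C|m|^2,\\
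\cL_2'&\le-\xi_3^2|z|^2+Cr^2|\xi_3||z||m|+C(\xi_3^2+r^4)|m|^2\\
&\le-\tfrac14\xi_3^2|a|^2+C(\xi_3^2+r^4)|m|^2.
\end{align*}
Since $r^2|\xi_3|\le\xi_3^2+r^4$, for a small fixed $\eta>0$ the functional
$$\cL=|U|^2+\eta r^2\cL_1+\f{\eta r^2}{\xi_3^2+r^4}\cL_2$$
is equivalent to $|U|^2$ and satisfies $\cL'\le-\mu r^2|m|^2-\f\eta4\sigma|a|^2\le-2c\sigma\cL$. This proves \eqref{lin1}. We may assume that $c\le\f\mu8$.

\smallskip
{\it Step 2: Proof of \eqref{lin2}.} Consider the geostrophic unit vector $\mathbf e=(1,i\xi^\perp)/\sqrt{1+|\xi_h|^2}$. From
$$\cA_0(1,i\xi^\perp)=(0,i\xi_3e_3),\qquad \cV(1,i\xi^\perp)=(0,i\mu r^2\xi^\perp),$$
we get $|\cA\mathbf e|+|\cA^*\mathbf e|\lesssim|\xi_3|+r^3$. Let $W=U-\langle U,\mathbf e\rangle\mathbf e$. As $W\perp\mathbf e$, the first component of $W$ has modulus at most $r|\Pi W|$. Hence $\langle\cV W,W\rangle\ge\f\mu2r^2|W|^2$, and
$$\f12\f d{dt}|W|^2\le-\f\mu2r^2|W|^2+C(|\xi_3|+r^3)e^{-c\sigma t}|W|.$$
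Because $c\sigma\le\f\mu4r^2$, integration gives
$$|m|\le|W|+r|U|\lesssim e^{-cr^2t}+\big(r+|\xi_3|r^{-2}\big)e^{-c\sigma t}.$$
If $|\xi_3|\le r^2$, then $r^2+|\xi_3|r^{-1}\lesssim\sqrt\sigma$, and we obtain $r|m|\lesssim k$. If $|\xi_3|>r^2$, then $r\lesssim\sqrt\sigma$, and the same bound follows from \eqref{lin1}. This proves the estimate of $\Pi e^{-t\cA}$. Since \eqref{lin1} also holds for $\cA^*=-\cA_0+\cV$, the argument applies to $\Pi e^{-t\cA^*}$, which is the adjoint of $e^{-t\cA}\Pi$.
\end{proof}

From now on the value of $c>0$ may decrease from line to line. In the whole space, let $\Sigma=\{r\le\kappa,\ |\xi_3|<r^2\}$. We have $r^2\le\f43|\xi_h|^2$ on $\Sigma$, and therefore
\begin{equation}\label{sigma}
\sigma\ge|\xi_h|^4+\f{3\,\xi_3^2}{8|\xi_h|^2}\ \text{ on }\Sigma,\qquad \sigma\ge\f{r^2}2\ \text{ on }\{r\le\kappa\}\setminus\Sigma.
\end{equation}
In the layer, $\xi_3=0$ and $\sigma=|\xi_h|^4$ for $r\le\kappa$. In both cases we deduce, by scaling for the first bound, that
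\begin{equation}\label{kint}
\int_{\{r\le\kappa\}}e^{-c\sigma t}d\xi\lesssim(1+t)^{-\alpha_*},\qquad k\lesssim(1+t)^{-\f12}e^{-c\sigma t},\qquad \int_0^\infty k^2dt\lesssim1.
\end{equation}

\subsubsection{The nonlinear terms}
Since $\fp(\rho)=a+(\gamma-1)H(\rho)$ and $u=m-au$, the system \eqref{nsc} reads
\begin{equation}\label{sys}
\pa_tU+\cA U=(0,\div F),\qquad F=-\rho u\otimes u-(\gamma-1)H(\rho)\,{\rm Id}-\bS(au).
\end{equation}
We have $\|au\|_1\le\|\rho_1-1\|_2\|u\|_2+\|\rho_2\|_1^{1/2}\|\sqrt\rho u\|_2$. Hence, by Lemma \ref{lem:dec},
\begin{equation}\label{F}
\sup_{r\le\kappa}|\hat F(t,\xi)|\lesssim E+(ED)^{\f12}.
\end{equation}
In particular $\bP U$ is locally absolutely continuous with values in $L^2$, and Duhamel's formula applies to it. Put
$$N(t)=\|\bP U(t)-U^L(t)\|_2.$$

\begin{lem}\label{lem:R3}
In the whole space, \eqref{tight} holds and
\begin{equation}\label{N3}
N(t)\lesssim(1+t)^{-\f98}+\int_0^t(1+t-s)^{-\f98}X(s)\,ds.
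\end{equation}
\end{lem}

\begin{proof}
Let $\chi_\delta(t)=\min\{\delta^{\f32},(1+t)^{-\f98}\}$. By \eqref{lin2}, \eqref{kint} and \eqref{F},
$$\|\bP_\delta(U-U^L)(t)\|_2\lesssim\int_0^t\chi_\delta(t-s)\big(E+(ED)^{\f12}\big)(s)\,ds.$$
Since $E$ is bounded and $D$ is integrable, the right-hand side is $\lesssim\|\chi_\delta\|_{L^1(\R_+)}+\|\chi_\delta\|_{L^2(\R_+)}$, which tends to zero with $\delta$. Also $\|\bP_\delta U^L(t)\|_2\le\|\bP_\delta U_0\|_2\to0$. This proves \eqref{tight}. For \eqref{N3}, take $\delta=\kappa$ and use, for integers $j\ge1$,
$$\int_j^{j+1}\big(E+(ED)^{\f12}\big)ds\le2X(j)\le2\int_{j-1}^jX\,ds.$$
The interval $[0,1]$ produces the first term of \eqref{N3}.
\end{proof}

In the layer the exponent $\f98$ would become $\f34$, and the kernel would not be integrable. This is where we use the geostrophic correction.

\begin{lem}\label{lem:layer}
In the layer, \eqref{tight} holds and, for $t\ge1$,
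\begin{equation}\label{N2}
N(t)\lesssim t^{-\f12}\Big(1+\int_0^ts^{-\f12}X(s)\,ds\Big).
\end{equation}
\end{lem}

\begin{proof}
{\it Step 1: The corrected momentum.} Fix $B\in C^1([0,\infty))$ which equals $(\gamma-1)H$ on $[0,2]$ and is constant on $[3,\infty)$. We write $B$ for $B(\rho)$, so that $\|B\|_1\lesssim E$. With $\na^\perp=e_3\times\na$, put
$$U^B=(0,\na^\perp\bP B).$$
Since $\pa_3\bP=0$, we have $\cA U^B=(0,-\na\bP B-\mu\na^\perp\Delta\bP B)$. Thus \eqref{sys} becomes
$$(\pa_t+\cA)(\bP U-U^B)=\bP\big(0,\ \div F+\na B-\na^\perp(\pa_tB-\mu\Delta B)\big)=(0,\div\tilde F),$$
where the matrix $\tilde F=\bP\tilde F$ satisfies
\begin{align*}
\|\tilde F\|_2&\lesssim\|\bP(\rho u\otimes u)\|_2+\|\na\bP(au)\|_2+\|(\gamma-1)H-B\|_1\\
&\quad+\|\bP\pa_tB\|_2+\|\Delta\bP B\|_2=:\sum_{i=1}^5F_i.
\end{align*}

{\it Step 2: The bound $\|\tilde F\|_2\lesssim(E\cD)^{\f12}$.}

\noindent\underline{Estimate of $F_1$.} By \eqref{vw}, $\|\rho_1v\otimes v\|_2\lesssim(ED)^{\f12}$ and
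$$\|\rho u\otimes u-\rho_1v\otimes v\|_1\le\|\rho_2\|_1\|v\|_\infty^2+\big(\|\sqrt\rho u\|_2+\|\sqrt\rho v\|_2\big)\|\sqrt\rho w\|_2\lesssim(ED)^{\f12}.$$

\noindent\underline{Estimates of $F_2$ and $F_3$.} Since $au=(\rho_1-1)u+\rho_2u$, \eqref{prod2} and \eqref{prod3} give $F_2\lesssim E^{\f12}Z$. Moreover $F_3\lesssim Y\lesssim(EY)^{\f12}$.

\noindent\underline{Estimate of $F_4$.} We have $|\rho B'-B|\lesssim|\rho_1-1|$. By \eqref{ren} and \eqref{prod2},
$$F_4\lesssim\|\na\bP(Bu)\|_2+\|(\rho B'-B)\div u\|_1\lesssim E^{\f12}Z.$$

\noindent\underline{Estimate of $F_5$.} Because $B'(1)=0$,
\begin{gather*}
|\Delta B(\bar\rho)|\lesssim|\bar\rho-1||\Delta\bar\rho|+|\na\bar\rho|^2,\\
|B(\rho)-B(\bar\rho)|\lesssim\big(|\rho_1-1|+|\bar\rho-1|\big)|\rho_1-\bar\rho|.
\end{gather*}
We estimate the first quantity in $L^2$ and the second in $L^1$. Then \eqref{rhobar} gives $F_5\lesssim(EY)^{\f12}$.

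\smallskip
{\it Step 3: Conclusion.} Duhamel's formula reads
$$\bP U(t)-U^L(t)=U^B(t)-e^{-t\cA}U^B(0)+\int_0^te^{-(t-s)\cA}(0,\div\tilde F)\,ds.$$
By \eqref{lin2}, the last bound in \eqref{kint} and the Cauchy-Schwarz inequality in time,
\begin{equation}\label{adm}
\Big\|\bP_\delta\int_{t_0}^te^{-(t-s)\cA}(0,\div\tilde F)\,ds\Big\|_2^2\lesssim\int_{t_0}^\infty\|\bP_\delta\tilde F\|_2^2\,ds,\qquad0\le t_0\le t.
\end{equation}
Step 2 shows that $\tilde F\in L^2(\R_+\times\bD)$. So for $t_0=0$ the right-hand side tends to zero with $\delta$, by dominated convergence. Since $\|\bP_\delta U^B\|_2\lesssim\delta^2$ and $\|\bP_\delta U_0\|_2\to0$, we obtain \eqref{tight}.

Now let $t\ge1$. On $[\f t2,t]$ we use \eqref{adm}. On $[0,\f t2]$, and for the term with $U^B(0)$, we use $\sup_\xi k(\tau,\xi)\lesssim(1+\tau)^{-\f12}$. This gives
$$N(t)\lesssim X(\tfrac t2)+t^{-\f12}\Big(1+\int_0^{t/2}(E\cD)^{\f12}ds\Big).$$
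For every $\tau>0$,
$$\int_\tau^{2\tau}(E\cD)^{\f12}ds\le\tau^{\f12}X(\tau)\lesssim\int_{\tau/2}^\tau s^{-\f12}X(s)\,ds.$$
We sum over $\tau=2^{-j}t$, $j\ge2$, and use the second inequality once more with $\tau=\f t2$. This proves \eqref{N2}.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
\begin{proof}[Proof of Theorem \ref{thm1}]
Lemmas \ref{lem:R3} and \ref{lem:layer} and Proposition \ref{prop:red} give $X(t)\to0$, which proves the first assertion.

For the second, let $S(T)=\sup_{t\le T}(1+t)^\alpha X(t)$. Given $\eta>0$, choose $T_\eta$ with $X(T_\eta)\le\eta^2$. Then
$$X(s)\le X(0)1_{\{s\le T_\eta\}}+\eta S(T)^{\f12}(1+s)^{-\f\alpha2}\qquad\text{for }s\le T.$$
We insert this in \eqref{N3}, where $\f\alpha2\le\f98$, or in \eqref{N2}, where $\f\alpha2<\f12$. Since $N$ is bounded on $[0,1]$, we get
$$N(t)\le\big(C_\eta+C\eta S(T)^{\f12}\big)(1+t)^{-\f\alpha2}\qquad\text{for }t\le T,$$
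with $C$ independent of $\eta$ and $T$. The assumption on $U^L$ and \eqref{red} now give $S(T)\le C_\eta+C\eta^2S(T)$. For small $\eta$ this bounds $S(T)$ uniformly in $T$, that is,
\begin{equation}\label{Xdec}
X(t)\lesssim(1+t)^{-\alpha}.
\end{equation}
Finally, let $U_0\in L^q$. The inequalities of Hausdorff-Young and H\"older, with \eqref{lin1} and \eqref{kint}, give $\|U^L(t)\|_2^2\lesssim(1+t)^{-\alpha_*(\f2q-1)}$. This exponent lies in the admissible range.
\end{proof}

\section{Asymptotic profile for system \eqref{nsc}}
We turn to Theorem \ref{thm2}, and assume from now on that $U_0\in L^1$. The argument has two parts:
\begin{enumerate}
\item We show that the high frequencies carry an energy of size $O(\Lambda(t))$ at every time. Hence the weak solution is close to $U^L$.
\item We compute the limits of $U^L$ under the anisotropic scaling and under the parabolic scaling.
\end{enumerate}

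\subsection{Comparison with the linearized flow}
As $\hat U_0$ is bounded, Lemma \ref{lem:lin} and \eqref{kint} give
\begin{equation}\label{UL}
\|U^L\|_2^2+\|U^L\|_\infty\lesssim(1+t)^{-\alpha_*},\qquad \|\na m^L\|_2^2\lesssim(1+t)^{-1-\alpha_*}.
\end{equation}
Estimate \eqref{Xdec} holds with $\alpha=\alpha_*$. Inserting it in \eqref{N3} or \eqref{N2}, we obtain $N^2\lesssim\Lambda$. With Bernstein's inequality, we conclude that
\begin{equation}\label{small}
N^2+X^2+\|\na\bP m\|_2^2+\|U^L\|_3^3+\|\bP U\|_3^3\lesssim\Lambda.
\end{equation}
The next lemma compares $\cR$ with a variant of the relative energy of \cite{FJN}.

\begin{lem}\label{lem:rel}
If $V\in L^2$ and $\|V\|_\infty$ is small enough, then for every $t$,
$$c\,\cR(t;V)-C\|V\|_3^3\le E-\int U\cdot V\,dx+\f12\|V\|_2^2\le C\,\cR(t;V)+C\|V\|_3^3.$$
\end{lem}

\begin{proof}
Let $\mathfrak h=H(\rho)-H(1+V_0)-H'(1+V_0)(a-V_0)$. By strict convexity,
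$$\mathfrak h\sim|\rho_1-1-V_0|^2+\rho^\gamma1_{\{\rho>2\}}\qquad\text{for }|V_0|\le\tfrac12.$$
If we subtract the integrand of the middle expression from $\f12\rho|u-V'|^2+\mathfrak h$, we obtain
$$\tfrac12a|V'|^2+\big(\tfrac12V_0^2-H(1+V_0)\big)+\big(V_0-H'(1+V_0)\big)(a-V_0).$$
Since $H(1)=H'(1)=0$ and $H''(1)=1$, its modulus is at most $C|V|^3+C|V|^2|a-V_0|$. This is in turn at most $C|V|^3+\f12\mathfrak h$. Indeed, we use Young's inequality where $\rho\le2$, and we use $|a-V_0|\lesssim\mathfrak h$ and the smallness of $V$ where $\rho>2$.
\end{proof}

\begin{prop}\label{prop:comp}
Let $\Phi(t)=\f12\|\bP U(t)\|_2^2$. Then for all $t\ge0$,
$$|E(t)-\Phi(t)|+\cR(t;U^L(t))\lesssim\Lambda(t).$$
\end{prop}

\begin{proof}
The left-hand side is bounded, so we only consider large times. Then $\bP U$ and $U^L$ are small in $L^\infty$.

\smallskip
{\it Step 1: Two preliminary bounds.} For $V=\bP U$ the middle expression in Lemma \ref{lem:rel} equals $E-\Phi$. By \eqref{high} and \eqref{small},
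\begin{equation}\label{EPhi}
E-\Phi\ge-C\Lambda\ \text{ for all large }t,\qquad E-\Phi\le C(\cD+\Lambda)\ \text{ for a.e. large }t.
\end{equation}
The $L^2$ energy identity for $\bP U$, which follows from \eqref{sys}, gives
$$|\Phi'|\lesssim\|\na\bP m\|_2^2+\|\bP F\|_2^2\lesssim\Lambda+ED,$$
where we used \eqref{F} and \eqref{small}. Since $\int_s^\infty ED\,d\tau\le X(s)^2$, for large $T$ we get
\begin{equation}\label{Phi}
|\Phi(t)-\Phi(s)|\lesssim(1+t-s)\Lambda(T)\qquad\text{for }\tfrac T2\le s\le t\le2T.
\end{equation}

{\it Step 2: The dissipation near time $T$.} We combine Proposition \ref{prop:diss} with \eqref{E1}, \eqref{EPhi} and \eqref{Phi}. For a.e. $s,t\in[\f T2,2T]$ with $s+1<t$, this gives
\begin{align*}
\int_{s+1}^t\cD\,d\tau&\lesssim\cD(s+1)+\cD(t)+E(s)-E(t)\\
&\lesssim\cD(s)+\cD(s+1)+\cD(t)+(t-s)\Lambda(T).
\end{align*}
Put $y_n=\int_{T-n}^{T+n}\cD\,d\tau$. For $2\le n\le\f T2-2$, we average over $s\in[T-n-2,T-n-1]$ and $t\in[T+n,T+n+1]$ to obtain
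$$y_n\le C(y_{n+2}-y_n)+Cn\Lambda(T).$$
By Widman's hole-filling device, $y_n\le\vartheta y_{n+2}+n\Lambda(T)$ with $\vartheta=\f C{1+C}<1$. We iterate this and use $y_n\le X(0)$ at the last step. It follows that
$$y_2\lesssim\Lambda(T)+\vartheta^{T/4}\lesssim\Lambda(T).$$

{\it Step 3: The bound at time $T$.} By \eqref{E1}, $E(T)\le E(s)$ for a.e. $s\in[T-2,T-1]$. Averaging in $s$ and using \eqref{EPhi} and \eqref{Phi}, we find
$$E(T)-\Phi(T)\lesssim y_2+\Lambda(T)\lesssim\Lambda(T).$$
The lower bound is contained in \eqref{EPhi}. Finally, for $V=U^L$ the middle expression in Lemma \ref{lem:rel} equals $E-\Phi+\f12N^2$. The bound on $\cR(T;U^L(T))$ now follows from \eqref{small}.
\end{proof}

\subsection{Scaling limits of the linearized flow}
Since $e^{-t\cA(\xi)}$ is a contraction, Duhamel's formula gives
\begin{equation}\label{quasi}
|e^{-t\cA(\xi)}\mathbf f-e^{-t\nu}\mathbf f|\le t\,|\cA(\xi)\mathbf f-\nu\mathbf f|\qquad\text{for }\mathbf f\in\C^4,\ \Re\nu\ge0.
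\end{equation}
It is therefore enough to find approximate eigenvectors.

\begin{lem}\label{lem:prof}
We have $t^{\alpha_*}\|U^L(t)-(MG(t),0)\|_2^2\to0$ as $t\to\infty$.
\end{lem}

\begin{proof}
Consider first the whole space. By \eqref{lin1} and \eqref{sigma}, the frequencies outside $\Sigma$ contribute $O(t^{-\f32})$ to $\|U^L\|_2^2$. We may thus replace $\hat U^L$ by $1_\Sigma\hat U^L$. Make the change of variables
$$\xi_h=t^{-\f14}\zeta_h,\qquad \xi_3=t^{-\f34}\zeta_3,$$
whose Jacobian is $t^{-\f54}$. Both $1_\Sigma\hat U^L$ and $\hat G$ are dominated by the square integrable function $C\exp(-c|\zeta_h|^4-c\zeta_3^2/|\zeta_h|^2)$. It suffices to prove convergence for fixed $\zeta$ with $\zeta_h\ne0$.

For such $\zeta$ and large $t$ we have $\xi\in\Sigma$, $r\sim t^{-\f14}$, $\xi_3=O(r^3)$ and $\sigma=O(r^4)$. Put
$$\mathbf f=\Big(1,\ i\xi^\perp-i\mu r^2\xi_h-\f{i\xi_3}{\mu r^2}e_3\Big),\qquad \nu=\mu r^2|\xi_h|^2+\f{\xi_3^2}{\mu r^2}.$$
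Using $e_3\times\xi_h=\xi^\perp$ and $e_3\times\xi^\perp=-\xi_h$, we compute
$$\cA(\xi)\mathbf f=\big(\nu,\ -i\mu^2r^4\xi_h-i(\mu+\lam)\nu\xi\big).$$
Hence $\cA\mathbf f-\nu\mathbf f=O(r^5)=o(t^{-1})$. Moreover
$$\mathbf f\to(1,0),\qquad t\nu\to\mu|\zeta_h|^4+\f{\zeta_3^2}{\mu|\zeta_h|^2},\qquad \hat U_0(\xi)\to(M,K).$$
By \eqref{lin2}, $|e^{-t\cA}(0,K)|\lesssim e^{-cr^2t}+r^{-1}\sqrt\sigma\to0$. So \eqref{quasi} gives $\hat U^L-(M\hat G,0)\to0$, as required. In the layer the same argument applies with $\xi_3=\zeta_3=0$ and the Jacobian $t^{-\f12}$.
\end{proof}

\begin{lem}\label{lem:kin}
In the whole space, $t^{\f32}\|m^L(t)\|_2^2$ converges to the right-hand side of \eqref{kin}.
\end{lem}

\begin{proof}
By \eqref{lin2} and \eqref{sigma},
\begin{align*}
\int_\Sigma|\hat m^L|^2d\xi&\lesssim\int_{\R^2}|\xi_h|^2e^{-ct|\xi_h|^2}d\xi_h+\f1t\int_{\R^3}|\xi_h|^{-2}e^{-ct(|\xi_h|^4+\xi_3^2/|\xi_h|^2)}d\xi\\
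&\lesssim t^{-2}+t^{-\f74}.
\end{align*}
So $\Sigma$ is negligible. Outside $\Sigma$ we put $\xi=\eps\zeta$ with $\eps=t^{-\f12}$, and there $|\hat m^L|\lesssim e^{-c|\zeta|^2}$. Fix $\zeta$ with $\zeta_3\ne0$, so that $\xi\notin\Sigma$ for large $t$.

The eigenvalues $i\omega_j$ of $\cA_0(\xi)$ are given by $\omega^4-(1+r^2)\omega^2+\xi_3^2=0$. Thus
$$\omega_{1,2}=\pm1+O(\eps^2),\qquad \omega_{3,4}=\pm\eps\zeta_3+O(\eps^3).$$
The kernel of $\cA_0(0)$ is the $(a,m_3)$ plane, on which the term of order $\eps$ compresses to $i\zeta_3\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Hence orthonormal eigenvectors $\mathbf g_j$ can be chosen with
$$\mathbf g_{1,2}\to\tfrac1{\sqrt2}(0,1,\mp i,0),\qquad \mathbf g_{3,4}\to\tfrac1{\sqrt2}(1,0,0,\pm1).$$
We have $\cA(\xi)=\cA_0(\xi)+\eps^2\cV(\zeta)$ and $|\omega_j-\omega_l|\gtrsim\eps$ for $j\ne l$. Put $d_j=\langle\cV(\zeta)\mathbf g_j,\mathbf g_j\rangle\ge0$ and
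$$\mathbf f_j=\mathbf g_j+\eps^2\sum_{l\ne j}\f{\langle\cV(\zeta)\mathbf g_j,\mathbf g_l\rangle}{i(\omega_j-\omega_l)}\mathbf g_l=\mathbf g_j+O(\eps).$$
Then $\cA\mathbf f_j=(i\omega_j+\eps^2d_j)\mathbf f_j+O(\eps^3)$. By \eqref{quasi}, $e^{-t\cA}\mathbf g_j=e^{-i\omega_jt-d_j}\mathbf g_j+O(\eps)$. Furthermore
\begin{align*}
2d_{1,2}&\to d_+(\zeta):=(3\mu+\lam)|\zeta_h|^2+2\mu\zeta_3^2,\\
2d_{3,4}&\to d_-(\zeta):=\mu|\zeta_h|^2+(2\mu+\lam)\zeta_3^2.
\end{align*}
Expanding $\hat U_0(\xi)=(M,K)+o(1)$ in this basis, we obtain
$$|\hat m^L|^2=(K_1^2+K_2^2)e^{-d_+}+\big(K_3^2\cos^2(\sqrt t\,\zeta_3)+M^2\sin^2(\sqrt t\,\zeta_3)\big)e^{-d_-}+o(1).$$
By dominated convergence and the Riemann-Lebesgue lemma,
$$t^{\f32}\|m^L\|_2^2\to\f1{(2\pi)^3}\int\Big((K_1^2+K_2^2)e^{-d_+}+\f{M^2+K_3^2}2e^{-d_-}\Big)d\zeta.$$
Evaluating the two Gaussian integrals gives the result.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
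\begin{proof}[Proof of Theorem \ref{thm2}]
The first assertion is contained in Proposition \ref{prop:comp}. By \eqref{Xdec} and \eqref{UL},
\begin{equation}\label{weight}
\Big|\int a|m^L|^2dx\Big|\le\|\rho_1-1\|_2\|m^L\|_2\|m^L\|_\infty+\|\rho_2\|_1\|m^L\|_\infty^2\lesssim\Lambda.
\end{equation}
Consequently, by Lemma \ref{lem:prof},
$$\cR\big(t;(MG,0)\big)\lesssim\cR(t;U^L)+\|U^L-(MG,0)\|_2^2+\Lambda=o(t^{-\alpha_*}).$$
Similarly, Proposition \ref{prop:comp}, \eqref{small} and Lemma \ref{lem:prof} give
$$E(t)=\tfrac12M^2\|G(t)\|_2^2+o(t^{-\alpha_*}).$$
In the whole space, integrating first in $\xi_3$, we find
$$\|G(t)\|_2^2=\f1{(2\pi)^2}\sqrt{\f{\pi\mu}{2t}}\int_0^\infty s^2e^{-2\mu ts^4}ds=\f{\Gamma(\f34)}{32\,\pi^{\f32}(2\mu)^{\f14}}\,t^{-\f54}.$$
In the layer,
$$\|G(t)\|_2^2=\f1{(2\pi)^2\ell}\int_{\R^2}e^{-2\mu t|\xi_h|^4}d\xi_h=\f{t^{-\f12}}{8\,\ell\sqrt{2\pi\mu}}.$$
This proves the second assertion. Finally, in the whole space $\|\sqrt\rho(u-m^L)\|_2^2\lesssim\Lambda=o(t^{-\f32})$. Hence \eqref{kin} follows from \eqref{weight} and Lemma \ref{lem:kin}.
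\end{proof}

\appendix
\section{Existence of solutions in the sense of Definition \ref{def}}
We use the standard existence theorem in the following form. If $\gamma>\f32$ and $(\rho_0,m_0)$ has finite energy, then there is a global solution with these data which has all the properties of Definition \ref{def}, except possibly \eqref{E1}. We refer to \cite{Lions,FNP}, to \cite[Chapter 7]{NS} for unbounded domains, and to \cite{FGN} for the rotating layer. The Coriolis term is linear in $m$ and does no work, so it does not affect the construction. This theorem is not used in the proofs of Theorems \ref{thm1} and \ref{thm2}.

\begin{prop}
For all data of finite energy there is a finite energy weak solution in the sense of Definition \ref{def}.
\end{prop}

\begin{proof}
Call $s$ a record time of a solution if $E(s)\le E(\tau)$ for all $\tau\le s$, and $E(t)+\int_s^tD\,d\tau\le E(s)$ for all $t\ge s$ in the interval of definition. It suffices to find a global solution for which $0$ is a record time and every interval $[s,s+1]$ contains a record time $s'$. Indeed, we then have, for $t\ge s+1$,
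$$E(t)+\int_{s+1}^tD\,d\tau\le E(s')\le E(s).$$

Suppose that there is no such solution. Consider the solutions with the given data on compact intervals $[0,T]$, $T\ge0$, for which $0$ and $T$ are record times and every closed subinterval of length one contains a record time. We say that one of them precedes another if the second extends the first and has the final time of the first as a record time. All record times of the first are then record times of the second, so this is a partial order.

Take a chain with no largest element. Its union is a solution on some interval $[0,T^*)$, and $T^*<\infty$ by our assumption. The energy bound and the equations allow us to extend $(\rho,m)$ weakly continuously to $T^*$. The density, being a renormalized solution, is then continuous in $L^1_{loc}$ up to $T^*$, see \cite[Chapter 6]{NS}. Since $E$ is weakly lower semicontinuous, the earlier record times remain record times, and $T^*$ is one as well. So the chain has an upper bound, and Zorn's lemma provides a maximal element, defined on some $[0,T]$.

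We continue this element to $[T,T+1]$ by the existence theorem, with data $(\rho,m)(T)$. The lower semicontinuous function $E$ has a last minimum point $T'$ on $[T,T+1]$. Since $E\le E(T)$ on this interval, we have $T'>T$. Both $T$ and $T'$ are record times of the solution on $[0,T']$, which contradicts maximality.
\end{proof}

\end{document}
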